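\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\RA}{\mathcal R_A}
\newcommand{\RC}{\mathcal R_C}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Area, angular momentum and mass for objects without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the ADM mass of maximal, axially symmetric initial data from below by the Geroch energy of any outer-minimizing sphere around the rotating matter, plus a rotational term. If the Geroch energy is non-negative, this term is at least $\frac49J^2/\RA^3$, where $J$ is the angular momentum and $\RA$ the areal radius. For slow rotation it is $J^2/\RA^3$ to leading order. Unlike earlier bounds for objects, these need neither smoothness nor convexity of the inverse mean curvature flow. Exact examples show that the slow rotation coefficient is optimal, and that the earlier bound in terms of the circumferential radius fails without convexity.
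\end{abstract}

\section{Introduction}

Geometrical inequalities for rotating black holes are by now well developed \cite{DG}. Stable axially symmetric horizons satisfy $A\geq8\pi|J|$ \cite{DR}. After partial results on the Penrose inequality with angular momentum \cite{A18,KSW,Ng}, a proof of its sharp form for electrovacuum exteriors has recently been posted \cite{OA}. All these results start from a minimal or marginally trapped surface.

An ordinary object has no such surface, and less is known about it. There are quasi-local bounds on its angular momentum in terms of its size \cite{Dain,Reiris}. For the total mass, the guide is Hartle's theory of slowly rotating stars \cite{Hartle}. There the mass function outside the star is $m_{ADM}-J^2/r^3$, to second order in the rotation. One therefore expects
\be\label{expected}
m_{ADM}\gtrsim E+\frac{J^2}{\RA^3},
\ee
where $E$ is the energy inside a surface of areal radius $\RA$ around the object.

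The first theorem of this kind is due to Anglada, Gabach-Clement and Ortiz \cite{AGO}. They consider maximal, axially symmetric data satisfying the dominant energy condition (DEC). They assume that an inverse mean curvature flow (IMCF) $S_t$ from a point of the axis is smooth, and that it is convex from some surface $S_T$ enclosing the object onwards. Their result is
\be\label{old}
m_{ADM}\geq m_T+\frac15\frac{J^2}{\RA\RC^2},
\ee
where $m_T$ is a quasi-local mass and $\RA$, $\RC$ are the areal and circumferential radii of $S_T$. Anglada \cite{A18} raised $1/5$ to $2/5$. Without convexity his bound contains a radius defined by an integral over the entire flow. He asked whether this radius can be related to the usual measures of size, and whether smoothness can be removed. Radii of the same type appear in \cite{JK,LSI}. Alaee, Khuri and Yau \cite{AKY} use the weak flow to bound quasi-local masses, with a circumference taken over a whole region. The common difficulty is to control the norm of the Killing vector on the surfaces of the flow.

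In this article we remove both assumptions on the flow, and we measure size by area alone. We prove
\be\label{new1}
m_{ADM}\geq m_T+\frac49\frac{J^2}{\RA^3},
\ee
and, if $m_T\geq3J^2/\RA^3$,
\be\label{new2}
m_{ADM}\geq m_T+\frac{J^2}{\RA^3}\left(1-\frac97\frac{J^2}{\RA^4}\right).
\ee
The leading coefficient in \eqref{new2} is the one in \eqref{expected}, and it cannot be improved. Both inequalities follow from a theorem about an arbitrary outer-minimizing sphere, whose statement involves no flow.

Our method is to enlarge the sphere by any outward motion that keeps its Geroch energy above a prescribed function of the area. If this process stops, the mean curvature of the last sphere satisfies a differential inequality. Testing that inequality against explicit functions bounds the angular momentum, whatever the shape of the sphere. This is in the spirit of Bray's use of the isoperimetric profile \cite{Bray}. The last sphere is a one-sided analogue of the critical surfaces of the Hawking mass studied by Lamm, Metzger and Schulze \cite{LMS}. The test function step builds on the area--angular momentum inequalities of \cite{DR,GRS}.

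Section \ref{sec:pre} collects the properties of spheres and of the Geroch energy that we need. Section \ref{sec:main} contains the theorem, its proof and some remarks. In section \ref{sec:ex} we test the result on two exact families of initial data. Two lemmas are proved in the appendices.

\section{Spheres and Geroch energy}\label{sec:pre}

We consider smooth initial data $(M,\bar g,K;\mu,j)$ on $M=\mathbb R^3$, invariant under rotations about the $z$ axis, with $\bar g_{ij}-\delta_{ij}=O_2(|\mathbf x|^{-1})$. Asymptotically flat data without minimal surfaces always have this topology \cite[\S4]{HI}; see \cite{Chr} for coordinates adapted to the symmetry. We write $\eta^i$ for the Killing vector and $\eta=\varrho^2$ for its square norm. The constraints are
\be\label{constraints}
\bar R=16\pi\mu+|K|^2-(\mathrm{tr}K)^2,\qquad
\bar\nabla^k\big(K_{ik}-(\mathrm{tr}K)\bar g_{ik}\big)=-8\pi j_i .
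\ee

\begin{definition}
A \emph{sphere} is an embedded, axially symmetric 2-sphere $\Sigma$ that is locally the graph of a function in $C^1\cap W^{2,2}$. It bounds a bounded open set $D(\Sigma)$. It is \emph{outer-minimizing} if no bounded set containing $D(\Sigma)$ has smaller perimeter. A sphere $\Sigma'$ \emph{encloses} $\Sigma$ if $D(\Sigma)\subset D(\Sigma')$, and does so \emph{strictly} if $\overline{D(\Sigma)}\subset D(\Sigma')$.
\end{definition}

Let $\nu$, $h_{ij}$, $H$ and $\kappa$ be the outward normal, second fundamental form, mean curvature and Gauss curvature of $\Sigma$. Let $A=4\pi r^2$ be its area and $V$ the enclosed volume. The Willmore energy, Geroch energy and angular momentum are
\be
W=\int_\Sigma H^2ds,\qquad E_G=\frac r2\Big(1-\frac W{16\pi}\Big),\qquad
J=\frac1{8\pi}\int_\Sigma K_{ij}\eta^i\nu^jds .
\ee
The Gauss equation gives
\be\label{gauss}
2\big(|h|^2+\bar R_{ij}\nu^i\nu^j\big)=\bar R+H^2+|h|^2-2\kappa\geq\bar R+\tfrac32H^2-2\kappa .
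\ee

We use three results of Huisken and Ilmanen \cite{HI}.
\begin{itemize}
\item[(H1)] A bounded smooth domain $D$ has a unique strictly minimizing hull $D'\supset D$, which is bounded and has least perimeter among the sets containing $D$. Its boundary is $C^{1,1}$. Its mean curvature vanishes off $\partial D$ and agrees with that of $\partial D$ almost everywhere on the contact set (\cite[\S1]{HI}; see also \cite{FM}).
\item[(H2)] If $\Sigma$ is an outer-minimizing sphere and $\bar R\geq0$ outside it, then $E_G(\Sigma)\leq m_{ADM}$ (\cite[\S\S4, 5, 7]{HI}; the weak flow stays connected because $M=\mathbb R^3$).
\item[(H3)] If $\bar R\geq0$ and there are no minimal surfaces, a weak IMCF $S_t$ emanates from each point, as a limit of flows from small geodesic spheres (\cite[\S\S5, 8]{HI}). Its surfaces are connected, outer-minimizing and of class $C^1\cap W^{2,2}$. With $\xi$ the areal radius along the flow,
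\be\label{mT}
E_G(S_T)\geq m_T:=\frac1{16\pi}\int_0^{\RA}d\xi\int_{S_\xi}\bar R\,ds .
\ee
\end{itemize}
For a point of the axis, the approximating flows in (H3) are axially symmetric by uniqueness. Hence the $S_t$ are spheres in our sense.

\begin{lemma}\label{approx}
For every sphere $\Sigma$ and $\delta>0$ there is an outer-minimizing sphere $\Sigma'$ strictly enclosing $\Sigma$, with $A(\Sigma')\leq A(\Sigma)+\delta$ and $W(\Sigma')\leq W(\Sigma)+\delta$.
\end{lemma}

\begin{proof}
Push $\Sigma$ slightly outward along a smooth invariant transversal field. Then mollify its graph functions, with a radial kernel at the poles. This gives a smooth sphere $\partial D$ that strictly encloses $\Sigma$ and satisfies both bounds. By (H1), passing to the hull $D'$ preserves the symmetry and increases neither $A$ nor $W$. The set $D'$ is connected and has no cavities, since deleting a component or filling a cavity would lower the perimeter. So $\partial D'$ is a connected surface of revolution that meets the axis, that is, a sphere.
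\end{proof}

The next lemma is proved in Appendix \ref{app:comp}.

\begin{lemma}\label{compact}
The spheres that enclose a given sphere and satisfy $A+W\leq C$ lie in a fixed compact set. Let $\Sigma_n$ be a sequence of them, each outer-minimizing and strictly enclosing the previous one. Then there is an outer-minimizing sphere $\Sigma$ enclosing all of them, with
\[
A(\Sigma_n)\to A(\Sigma),\qquad V(\Sigma_n)\to V(\Sigma),\qquad W(\Sigma)\leq\liminf W(\Sigma_n).
\]
\end{lemma}

As in \cite{DR}, we label the orbits on a sphere by the coordinate $x\in[-1,1]$ for which $ds=r^2dx\,d\varphi$, increasing from the lower pole to the upper one. We write $\av f=\frac12\int_{-1}^1f\,dx$ and
\be
q=\frac\eta{r^2},\qquad y=\frac{r^2H^2}4,\qquad w=K_{ij}\eta^i\nu^j .
\ee
The induced metric is $r^2(dx^2/q+q\,d\varphi^2)$. For invariant functions $f$ we have
\be\label{dict}
r^2\Delta f=(qf')',\quad r^2\kappa=-\frac{q''}2,\quad \av y=\frac W{16\pi},\quad
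\av w=\frac{2J}{r^2},\quad \frac{r^2}2|K|^2\geq\frac{w^2}q .
\ee
The last inequality holds because $K$ is symmetric and $\nu$ is orthogonal to $\eta^i$. The derivative of $\varrho$ along a unit speed meridian is $q'/2$, so
\be\label{slope}
\tfrac14q'^2+(\partial_\nu\varrho)^2=|\bar\nabla\varrho|^2 .
\ee
The right hand side tends to $1$ at the axis, and $\partial_\nu\varrho\to0$ at the poles. Since $\kappa$ is integrable,
\be\label{qcond}
q\in W^{2,1}(-1,1),\qquad q>0\ \text{on }(-1,1),\qquad q(\pm1)=0,\qquad q'(\pm1)=\mp2 .
\ee

Angular momentum enters through the following lemma, proved in Appendix \ref{app:ineq}. Its conclusions do not involve the shape function $q$.

\begin{lemma}\label{key}
Let $q$ satisfy \eqref{qcond}, let $w$ be bounded and let $c\in\mathbb R$. Let $u>0$ be locally Lipschitz on $(-1,1)$, and let $y\in L^1$ be a non-negative constant multiple of $u^2$. Suppose that
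\be\label{super}
-(qu')'-\frac{q''}2u\geq\Big(c+y+\frac{w^2}q\Big)u
\ee
as distributions on $(-1,1)$. Then $\varepsilon:=1-c-\av y$ is non-negative and
\be\label{keyA}
3\av w^2\leq\varepsilon\big(2+\varepsilon+\av y\big).
\ee
If $c\geq0$, then
\be\label{keyB}
3\av w^2\leq\varepsilon(2+\varepsilon).
\ee
\end{lemma}

For $y=0$ and $c=\Lambda r^2$, \eqref{keyB} is the inequality of Gabach-Clement, Reiris and Simon for horizons with a cosmological constant \cite{GRS} (see also \cite{BK}). What is new is the mean curvature term $y$, which need not be constant.

\section{Main result}\label{sec:main}

\begin{theorem}\label{main}
Let $(M,\bar g,K;\mu,j)$ be as in section \ref{sec:pre}. Let $S$ be an outer-minimizing sphere with areal radius $\RA$, angular momentum $J$ and Geroch energy $E$. Assume that $\mathrm{tr}K=0$, $\mu\geq0$ and $j_i\eta^i=0$ outside $S$.

(i) For every value of $E$,
\be\label{mainA}
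m_{ADM}\geq E+\frac{64J^2}{\RA^2(144\RA-75E)} .
\ee
If $E\geq0$, then
\be\label{mainA2}
m_{ADM}\geq E+\frac49\frac{J^2}{\RA^3}\qquad\text{and}\qquad|J|\leq\frac53\RA^2 .
\ee

(ii) If $E\geq0$ and $3J^2\leq E\RA^2(\RA+E)$, then
\be\label{mainB}
m_{ADM}-E\geq\frac12\int_{\RA}^\infty\Big(\sqrt{1+\frac{12J^2}{r^4}}-1\Big)dr
\geq\frac{J^2}{\RA^3}\,\frac2{1+\sqrt{1+\frac{36}7J^2/\RA^4}} .
\ee
\end{theorem}

Following \cite{AGO}, an \emph{object} is a bounded, connected, axially symmetric open set containing the support of $j$.

\begin{corollary}\label{cor}
Let the data be maximal, satisfy the DEC, have no minimal surfaces and contain an object. Let $S_T$ be any surface enclosing the object in the weak IMCF from a point of the axis. Then \eqref{new1} holds and $|J|\leq\frac53\RA^2$. If $m_T\geq3J^2/\RA^3$, then \eqref{new2} holds.
\end{corollary}

The theorem rests on a comparison principle, in which the function $b$ is a lower barrier for $2E_G$.

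\begin{proposition}\label{barrier}
Under the hypotheses of Theorem \ref{main}, let $r_1>\RA$ and $b\in C^1[\RA,r_1]$. Suppose that $b(\RA)<2E$, and that $b(r)<r$ whenever $r^2\geq2|J|$. Suppose also that at each $r$ either
\be\label{barA}
b'\Big(3+b'-\frac br\Big)<\frac{12J^2}{r^4}
\ee
or
\be\label{barB}
b'\leq\frac br\quad\text{and}\quad b'(2+b')<\frac{12J^2}{r^4}.
\ee
Then $b(r_1)<\min(r_1,2m_{ADM})$.
\end{proposition}

\begin{proof}
We construct a sphere that cannot be enlarged without falling below the barrier, and use Lemma \ref{key} to show that its radius is $r_1$. By \eqref{constraints}, $\bar R\geq|K|^2$ outside $S$, and all spheres enclosing $S$ have the same $J$.

\medskip\noindent\emph{Step 1: the last sphere.}
For outer-minimizing spheres enclosing $S$ with $r\leq r_1$, put
\[
\Psi=2E_G-b(r)=r\Big(1-\frac W{16\pi}\Big)-b(r).
\]
Choose $\tau_*>0$ with $b(r)+\tau_*<r$ whenever $r^2\geq2|J|$. Let $\Sigma_0=S$ and $0<\tau_0<\min(\tau_*,\Psi(S))$. Given $\Sigma_n$ and $\tau_n<\Psi(\Sigma_n)$, let $\mathcal F_n$ be the set of outer-minimizing spheres that strictly enclose $\Sigma_n$ and have $r<r_1$ and $\Psi>\tau_n$.

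By Lemma \ref{approx}, $\mathcal F_n$ is not empty. On it $A$ and $W$ are bounded independently of $n$, and by Lemma \ref{compact} so is $V$. As in the ordering principle of \cite{BB}, choose $\Sigma_{n+1}\in\mathcal F_n$ and $\tau_{n+1}$ with
\[
V(\Sigma_{n+1})>\sup_{\mathcal F_n}V-2^{-n},\qquad
\tau_n<\tau_{n+1}<\min\big(\tau_*,\Psi(\Sigma_{n+1})\big).
\]
Let $\Sigma$ be the limit given by Lemma \ref{compact}, $r$ its areal radius, and $\tau=\lim\tau_n$. Then
\be\label{maximal}
\Psi(\Sigma)\geq\tau>0,\qquad\lim_{n\to\infty}\sup_{\mathcal F_n}V=V(\Sigma).
\ee
If $r=r_1$, then $b(r_1)<2E_G(\Sigma)\leq\min(r_1,2m_{ADM})$ by (H2), as claimed. We assume $r<r_1$ and derive a contradiction.

\medskip\noindent\emph{Step 2: outward variations.}
Take a point of $\Sigma$ off the axis. In a small rectangle around it in the meridian half-plane, with suitably rotated Cartesian coordinates $(\sigma,\zeta)$, the set $D(\Sigma)$ is $\{\zeta<U(\sigma)\}$ with $U\in W^{2,2}$. Let $f(\sigma)\geq0$ be smooth, compactly supported and not identically zero. Let $X$ be a smooth invariant vector field, supported over the rectangle and equal to $f\partial_\zeta$ near the graph. For small $t$ its flow $\phi_t$ replaces $U$ by $U+tf$. Denote the corresponding first variations by $\dot A$ and $\dot W$. Since $\Sigma$ is outer-minimizing, $\dot A\geq0$, and so $H\geq0$.

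For small $t>0$ apply Lemma \ref{approx} to $\phi_t(\Sigma)$ with $\delta=t^2$, and call the result $\Sigma^t$. Then
\be\label{upper}
A(\Sigma)\leq A(\Sigma^t)\leq A(\Sigma)+t\dot A+O(t^2),\qquad
W(\Sigma^t)\leq W(\Sigma)+t\dot W+O(t^2).
\ee
Hence $\liminf_{t\to0}\Psi(\Sigma^t)\geq\Psi(\Sigma)\geq\tau$. For each $n$ we thus have $\Sigma^t\in\mathcal F_n$ when $t$ is small, and \eqref{maximal} gives $V(\Sigma^t)\to V(\Sigma)$.

The spheres $\tilde\Sigma^t=\phi_{-t}(\Sigma^t)$ enclose $\Sigma$, so $A(\tilde\Sigma^t)\geq A(\Sigma)$. Their volumes and areas converge to those of $\Sigma$. By Reshetnyak's theorem \cite[Theorem 2.39]{AFP}, their integrals of continuous functions of position and normal converge too. Therefore
\be\label{lower}
A(\Sigma^t)=A(\tilde\Sigma^t)+t\int_{\tilde\Sigma^t}\mathrm{div}_{\tilde\Sigma^t}X\,ds+O(t^2)
\geq A(\Sigma)+t\dot A+o(t).
\ee

On the other hand $\Psi(\Sigma^t)<\tau$ for all small $t>0$. Otherwise $\Sigma^t$ would lie in every $\mathcal F_n$, which contradicts \eqref{maximal} because $V(\Sigma^t)>V(\Sigma)$. It follows that $\Psi(\Sigma)=\tau$. Expanding $\Psi(\Sigma^t)<\Psi(\Sigma)$ with \eqref{upper} and \eqref{lower} gives
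\be\label{vari}
\dot W\geq\frac{2c}{r^2}\dot A,\qquad
c:=1-\frac{W(\Sigma)}{16\pi}-b'(r)=\frac{b(r)+\tau}r-b'(r).
\ee

\medskip\noindent\emph{Step 3: the inequality for $H$.}
The mean curvature is affine in $U''$, with a negative leading coefficient. So \eqref{vari} has the form
\[
\int\big(-aHf''+a_1f'+a_0f\big)d\sigma\geq0 .
\]
Here $a>0$ is a smooth function of $(\sigma,U,U')$, and $a_0,a_1$ are polynomials of degree at most two in $U''$ with coefficients smooth in $(\sigma,U,U')$. A non-negative distribution is a measure, so $(aH)'+a_1$ is locally of bounded variation. Since $a_1\in L^1$, the function $aH$ is continuous, and $U\in C^2$. Then $a_1$ is locally bounded, $aH$ is locally Lipschitz, and $U\in C^{2,1}$.

We may now write \eqref{vari} in terms of the normal speed $N\geq0$, using
\[
\dot A=\int_\Sigma HN,\qquad
\dot W=\int_\Sigma\Big(2\nabla H\cdot\nabla N-2HN\big(|h|^2+\bar R_{ij}\nu^i\nu^j\big)+H^3N\Big).
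\]
With \eqref{gauss} and $H\geq0$ we obtain, weakly and away from the poles,
\be\label{superH}
-\Delta H+\kappa H\geq\Big(\frac c{r^2}+\frac{H^2}4+\frac{\bar R}2\Big)H .
\ee
By the strong maximum principle, either $H>0$ away from the poles or $H\equiv0$.

\medskip\noindent\emph{Step 4: the contradiction.}
Suppose $H>0$. By \eqref{dict}, inequality \eqref{superH} implies \eqref{super} with $u=H$. By \eqref{vari}, $\varepsilon=b'(r)$ and $\av y<1-b(r)/r$. Since $3\av w^2=12J^2/r^4$, inequality \eqref{keyA} excludes \eqref{barA}. If $b'\leq b/r$ then $c>0$, so \eqref{keyB} excludes \eqref{barB}.

Suppose $H\equiv0$. Then $r-b(r)=\tau\leq\tau_*$, so $r^2<2|J|$. The sphere is smooth by elliptic regularity, and it is stable because it is outer-minimizing. By \eqref{gauss}, the first eigenfunction $u>0$ of its stability operator satisfies \eqref{super} with $c=0$ and $y=0$. Then \eqref{keyA} gives $r^2\geq2|J|$, as in \cite{DR}. This is again a contradiction.
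\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (H2) we may assume $J\neq0$. Rescale so that $\RA=1$, and fix $0<\theta<1$.

(i) Take $b(1)<2E\leq1$ and solve
\be\label{ode}
b'\Big(3+b'-\frac br\Big)=\frac{12\theta^2J^2}{r^4},\qquad b'>0 .
\ee
The positive root $b'$ is smooth in $(r,b)$ and grows at most linearly in $b$, so the solution exists for all $r\geq1$. Suppose there is a first $r_1$ with $b(r_1)=r_1$. Then $b'(r_1)\geq1$, and \eqref{ode} gives $r_1^2\leq2\theta|J|$. Proposition \ref{barrier} applies on $[1,r_1]$ and gives $b(r_1)<r_1$, which is absurd. So $Y:=1-b/r$ is positive everywhere, and the proposition gives $b<2m_{ADM}$ everywhere.

The left hand side of \eqref{ode} equals $b'(3-rY')$. Let $f>0$ be locally Lipschitz, with $f(1)=1$ and $rf^2$ non-increasing. Since $Y>0$, integration by parts gives $-\int_1^{r_1}rf^2Y'dr\leq Y(1)$. By the Cauchy--Schwarz inequality,
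\be\label{cs}
12\theta^2J^2\Big(\int_1^{r_1}\frac f{r^2}dr\Big)^2
\leq\big(b(r_1)-b(1)\big)\Big(3\int_1^{r_1}f^2dr+1-b(1)\Big).
\ee
Put $r_0=(5/2)^{2/3}$. Take $f=r^{-1/2}$ on $[1,r_0]$ and $f=\frac52r^{-2}$ on $[r_0,\infty)$. On these two intervals $\int fr^{-2}$ equals $\frac25$ and $\frac2{15}$, while $3\int f^2$ equals $2\log\frac52$ and $1$. Letting $r_1\to\infty$, and then $\theta\to1$ and $b(1)\to2E$, we find
\[
\tfrac{64}{75}J^2\leq(m_{ADM}-E)\big(1+\log\tfrac52-E\big).
\]
Since $\log\frac52<\frac{23}{25}$, this proves \eqref{mainA}, and hence the first part of \eqref{mainA2}. For the second part take $r_1=r_0$ in \eqref{cs} and use $b(r_0)<r_0<1.85$. For $E\geq0$ this gives $\frac{48}{25}J^2\leq1.85\cdot2.84$, so $|J|\leq\frac53$.

(ii) Let $e(r)=\sqrt{1+12J^2/r^4}-1$, so that $e(2+e)=12J^2/r^4$. The hypothesis says that $e(1)\leq2E$. Put
\[
b(r)=\theta\Big(2E+\int_1^re\Big).
\]
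The function $re(r)$ decreases, so $rb'\leq\theta e(1)\leq b$. Thus \eqref{barB} holds, and $b/r\leq b(1)<2E\leq1$. Proposition \ref{barrier} gives $b<2m_{ADM}$. Letting $r\to\infty$ and $\theta\to1$ proves the first inequality in \eqref{mainB}. Finally,
\[
\frac12\int_1^\infty e\,dr=J^2\int_1^\infty\frac2{1+\sqrt{1+12J^2r^{-4}}}\,\frac{3\,dr}{r^4}.
\]
The first factor in the integral is convex in $r^{-4}$, whose mean for the probability measure $3r^{-4}dr$ is $3/7$. Jensen's inequality gives the second inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By (H3) the theorem applies to $S_T$, with $E\geq m_T\geq0$. If $m_T\geq3J^2/\RA^3$, the hypothesis of (ii) holds. Then \eqref{new2} follows from $2/(1+\sqrt{1+t})\geq1-t/4$.
\end{proof}

\noindent\textbf{Remarks}

\medskip
Inequality \eqref{new1} is stronger than \eqref{old} when $\RC^2>\frac9{20}\RA^2$. It is stronger than the version with $2/5$ when $\RC^2>\frac9{10}\RA^2$. Under the hypotheses of \cite{AGO} we obtain an improvement for every shape. Along a smooth convex flow, equations (26) and (33) of \cite{A18} give
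\[
\frac{dE_G}{dt}\geq\frac{J^2}{\RA\RC^2}\,e^{-5(t-T)/2}.
\]
Each $S_t$ is outer-minimizing, since its exterior is foliated by surfaces with $H>0$. Follow the flow up to areal radius $\RA/s$ and apply \eqref{mainA2} there. The result is
\be
m_{ADM}\geq m_T+\sup_{0<s\leq1}\Big[\frac25(1-s^5)\frac{J^2}{\RA\RC^2}+\frac49s^3\frac{J^2}{\RA^3}\Big].
\ee
Small values of $s$ show that this is strictly stronger than both earlier bounds in terms of $\RC$ whenever $J\neq0$.

\medskip
Nothing is assumed inside $S$, so the theorem also covers black hole exteriors, after any smooth invariant extension to the interior. For an outer-minimizing minimal sphere $E=\RA/2$, and the hypothesis of (ii) is the known inequality $A\geq8\pi|J|$. The Kerr horizon satisfies
\[
m_{ADM}-E=\frac{J^2}{\RA^3}\,\frac2{1+\sqrt{1+4J^2/\RA^4}},
\]
so the number $36/7$ in \eqref{mainB} cannot be lowered below $4$. Throughout the range of (ii) our coefficient of $J^2/\RA^3$ exceeds $0.79$, while nearly extreme Kerr data have a coefficient below $0.83$. For horizons with an electrovacuum exterior the inequality of \cite{OA} is stronger than ours. It does not apply to the untrapped surfaces that surround ordinary objects, and we have not used it.

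\medskip
We do not claim that $4/9$ and $5/3$ are optimal. We do not know whether \eqref{mainB} holds under the sole condition $E\geq0$; the extra hypothesis serves to keep $c\geq0$ in Lemma \ref{key}. We have not addressed non-maximal data, or the Bekenstein-type bound linear in $J$ that is discussed in \cite{AGO,JK}.

\section{Exact tests}\label{sec:ex}

Both families in this section have the form
\be\label{ansatz}
\bar g=\frac{dr^2}y+r^2\Big(\frac{dx^2}q+q\,d\varphi^2\Big),\qquad
K_{ij}=\frac w\eta(\nu_i\eta_j+\eta_i\nu_j),\qquad w=\frac{3J\chi(r)(1-x^2)}{r^2}.
\ee
Here $y>0$ and $q$ depend on $(r,x)$, and $\nu=\sqrt y\,\partial_r$. The cutoff $\chi$ vanishes for $r\leq\frac14$ and equals $1$ for $r\geq\frac12$.

The coordinate spheres have $H=2\sqrt y/r$. They form a smooth IMCF from the origin, and there are no minimal surfaces. The data are maximal. Since $K$ is odd under $\varphi\to-\varphi$, the current is parallel to $\eta^i$, and $-8\pi j_i\eta^i=\sqrt y\,r^{-2}\partial_r(r^2w)$. So $j$ is supported in $\frac14\leq r\leq\frac12$. We take $S_T=\{r=1\}$, which has $\RA=1$ and angular momentum $J$. The Hamiltonian constraint reads
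\be\label{mu}
8\pi r^2\mu=-\frac{q_{xx}}2-\sqrt y\,\big(q\,(y^{-1/2})_x\big)_x-(ry)_r-\frac{r^2y\,q_r^2}{4q^2}-\frac{w^2}q .
\ee

\subsection{The slow rotation coefficient is optimal}

We use quasi-spherical metrics \cite{Bartnik}, with $q=1-x^2$. Let $m_0(r)$ be smooth, proportional to $r^3$ near $0$ and constant for $r\geq1$. Assume $m_0'>0$ on $(0,1)$ and $y_0:=1-2m_0/r>0$. Let $k$ solve $(rk)'+3k/y_0=6/r^4$ for $r\geq\frac14$, so that $k=O(r^{-4}\log r)$ at infinity. With $P_2=(3x^2-1)/2$, put
\[
y=y_0+\chi\Big(\frac{2(J^2+CJ^4)}{r^4}+J^2kP_2\Big).
\]
For $r\geq\frac12$ we have $w^2/q=6J^2(1-P_2)/r^4$. The terms of order $J^2$ in \eqref{mu} cancel, leaving
\[
8\pi r^2\mu=2m_0'+6CJ^4r^{-4}+O(J^4r^{-4}),
\]
with an error constant independent of $C$ as long as $CJ^2\leq1$. Fix $C$ large. Then $\mu\geq0$ in this region for small $J$. On $[\frac14,\frac12]$ the density has a positive lower bound and $|j|=O(J)$. For $r\leq\frac14$ the data are unperturbed. So the DEC holds.

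The coordinate spheres are round and umbilic. Hence all the hypotheses of \cite{AGO} hold, with $\RC=\RA=1$. We have $m_{ADM}=m_0(1)$ and $E_G(S_T)=m_0(1)-J^2-CJ^4$. In Geroch's formula, $E_G(S_T)-m_T$ comes only from the term $|\nabla H|^2/H^2=O(J^4)$. Therefore
\[
m_{ADM}=m_T+J^2/\RA^3+O(J^4).
\]
The leading coefficient in \eqref{new2} and \eqref{mainB} is thus optimal for stars of every compactness, even among smooth convex flows.

\subsection{The circumferential radius needs convexity}

We change the shape of the spheres in a region where $H$ is very small, following the collar idea of Mantoulidis and Schoen \cite{MS}. Given $\epsilon>0$, let $q_1(x)$ describe a long ellipsoid of area $4\pi$ with $\max q_1\leq\epsilon$. Let $\kappa_0\in(0,1]$ be its least Gauss curvature. Let $0\leq\chi_1\leq1$ be smooth and supported in $(-1,1)$, with $\chi_1(0)=1$. For small $\delta>0$ put
\[
q=1-x^2+\chi_1\Big(\frac{r-1}\delta\Big)\big(q_1-1+x^2\big).
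\]
Choose a smooth $y=y(r)$ that equals $1$ near the origin, is non-increasing on $[0,\frac14]$, and equals $\delta^3$ on $[\frac14,1+\delta]$. For larger $r$ require $0\leq(ry)'\leq1-9J^2/r^4$, with equality on the right for $r\geq1+2\delta$.

On $[\frac14,1+\delta]$, equation \eqref{mu} gives $8\pi r^2\mu\geq\kappa_0-O(\delta)-O(J^2)$, and $|j|=O(J)$ uniformly in $\delta$. Elsewhere $\mu\geq0$ and $j=0$. So the DEC holds for a fixed small $J\neq0$ and all small $\delta$. As $\delta\to0$ we have $m_T\to\frac12$ and $m_{ADM}\to\frac12+\frac32J^2$. Since $\RC^2\leq\epsilon$, for small $\delta$
\[
m_{ADM}\leq m_T+2\epsilon\,\frac{J^2}{\RA\RC^2}.
\]
Without convexity, then, \eqref{old} fails with any positive constant in place of $1/5$, even for smooth flows.

\appendix

\section{Increasing limits of spheres}\label{app:comp}

Here we prove Lemma \ref{compact}.

\medskip\noindent\emph{Uniform bounds.}
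The curvature of $\bar g$ is bounded. By the Gauss equation and the Gauss--Bonnet theorem, $\int|h|^2$ and $\int|\kappa|$ are bounded in terms of $A+W$. So are the Euclidean area $A_0$ and Willmore energy $W_0$. A closed connected surface in $\mathbb R^3$ has diameter at most $C\sqrt{A_0W_0}$ \cite[Lemma 1.1]{Simon}. These facts extend to our spheres by smooth approximation, and the first assertion follows.

\medskip\noindent\emph{No pinching.}
Give the meridian half-plane $\Pi$ the metric $\hat g_{ij}=\eta\bar g_{ij}-\eta_i\eta_j$, which degenerates only on the axis. A surface of revolution has area $2\pi$ times the $\hat g$-length of its generating curve, and the geodesic curvature of that curve is $H/\varrho$. Let $\gamma_n:[-1,1]\to\Pi$ generate $\Sigma_n$ in the coordinate $x$. It has constant speed $A_n/4\pi$, where $A_n=A(\Sigma_n)$ increases to a limit $A_\infty$.

Fix $k$ and put $D_k=D(\Sigma_k)$. The part of the axis outside $\overline{D_k}$ consists of a lower half-line $L_k^-$ and an upper half-line $L_k^+$. Every rectifiable path joining them in $\Pi\setminus\overline{D_k}$ has length at least $A_k/2\pi$. Indeed, it can be approximated in length by a polygonal path that touches the axis only at its ends. After deleting loops, that path generates a surface enclosing $\Sigma_k$.

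For $n>k$ the curves $\gamma_n$ stay at a Euclidean distance at least $d_k>0$ from $D_k$. Suppose $\gamma_n(x)$ is at distance $d<d_k$ from $\gamma_n(x')$, or from $L_k^\pm$. Taking the straight shortcut gives, respectively,
\be\label{short}
\tfrac12A_n|x-x'|\leq A_n-A_k+Cd,\qquad\tfrac12A_n(1\mp x)\leq A_n-A_k+Cd .
\ee
Take $k$ large in the second inequality. It shows that on compact subsets of $(-1,1)$ the $\gamma_n$ stay away from the axis. There they are bounded in $W^{2,2}$, by the bound on $W$. A subsequence converges in $C^1_{loc}$, and weakly in $W^{2,2}_{loc}$, to a curve $\gamma$ of speed $A_\infty/4\pi$ in the interior of $\Pi$. Letting $n\to\infty$ and then $k\to\infty$ in the first inequality shows that $\gamma$ is injective. The surface it generates has area $A_\infty$. By weak lower semicontinuity it has $\int|h|^2<\infty$ and $W\leq\liminf W(\Sigma_n)$, if the subsequence is chosen to realize the lower limit.

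\medskip\noindent\emph{The poles.}
By \eqref{slope} and \eqref{dict}, the functions $q_n$ are uniformly Lipschitz and $q_n''$ is bounded in $L^1$. So the limit satisfies $q(\pm1)=0$ and $q''\in L^1$. Hence $q'$ has limits at $\pm1$, and by \eqref{slope} so does $(\partial_\nu\varrho)^2$. The component of $h$ along the orbits is $\partial_\nu\varrho/\varrho$, so $\int(\partial_\nu\varrho)^2q^{-1}dx<\infty$. Since $1/q$ is not integrable at either end, $\partial_\nu\varrho\to0$ and $q'(\pm1)=\mp2$.

It follows that $\gamma$ has finite length $r\int q^{-1/2}dx$ in the orbit space, and that it meets the axis orthogonally at two end points. These lie outside $\overline{D_k}$. We have $\gamma(\pm1)\in L_k^\pm$, since otherwise \eqref{short} would give $A_\infty\leq A_\infty-A_k$. So $\gamma$ generates an embedded $C^1$ sphere $\Sigma$ enclosing every $\Sigma_k$. Near a pole its graph function has a bounded gradient, and square integrable second derivatives on the punctured disc. It is therefore in $W^{2,2}$.

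\medskip\noindent\emph{Conclusion.}
A set containing $D(\Sigma)$ contains each $D_k$, so its perimeter is at least $A_\infty$. Thus $\Sigma$ is outer-minimizing. Suppose a point of $D(\Sigma)$ off the axis lay in no $D_n$. Join it to $D_1$ by a compact path in $D(\Sigma)$ that avoids the axis. Every $\Sigma_n$ meets this path, at values of $x$ bounded away from $\pm1$ because the $q_n$ are uniformly Lipschitz. Then $\Sigma$ meets it too, which is impossible. Hence $V(\Sigma_n)\to V(\Sigma)$. \qed

\section{The inequality on a single sphere}\label{app:ineq}

Here we prove Lemma \ref{key}. Put $p=qu'/u$ and $v=p+q'/2$. Dividing \eqref{super} by $u$ gives
\be\label{riccati}
-v'\geq c+y+\frac{p^2+w^2}q .
\ee
In particular $\tilde v=v+c(1+x)$ is non-increasing. Suppose $v(-1^+)>1$. Since $q'(-1)=2$, there is $k>0$ with $p\geq k\tilde v>0$ near $-1$. There $1/\tilde v$ is positive and non-decreasing, with derivative at least $k^2/q$ almost everywhere. This is impossible, because $1/q$ is not integrable at $-1$. Thus $v(-1^+)\leq1$, and in the same way $v(1^-)\geq-1$.

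So $v$ is bounded. Multiplying \eqref{riccati} by a positive $\psi\in W^{1,1}(-1,1)$ and integrating, we get
\be\label{tested}
\frac{\psi(1)+\psi(-1)}2\geq\av{\psi\Big(c+y+\frac{p^2+w^2}q\Big)-v\psi'} .
\ee
The choice $\psi=1$ shows that $\varepsilon\geq0$ and that $p^2/q$ is integrable.

\subsection{Proof of \eqref{keyA}}

Take $\psi=P:=1+\alpha x^2$ with $\alpha\geq0$. Integration by parts gives $-\av{vP'}=\av{\alpha q-2\alpha xp}$. Pointwise,
\[
\alpha q-2\alpha xp+\frac{P(p^2+w^2)}q\geq\frac{\alpha q}P+\frac{Pw^2}q\geq2\sqrt\alpha\,|w| .
\]
Since $Py\geq y$, inequality \eqref{tested} gives $\varepsilon+\alpha(1-c/3)\geq2\sqrt\alpha\,|\av w|$ for all $\alpha\geq0$. Hence $3\av w^2\leq\varepsilon(3-c)$, which is \eqref{keyA}.

\subsection{Proof of \eqref{keyB}}

We use Onofri's inequality \cite{Onofri}. For axially symmetric functions of finite energy on the round sphere it reads
\be\label{onofri}
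\log\av{e^f}\leq\av f+\tfrac14\av{(1-x^2)f'^2}.
\ee
Let $c\geq0$. Then $\varepsilon\leq1$ and $\av y\leq1$, and by \eqref{keyA} we may assume $\varepsilon>0$. Put
\[
\lambda=1-\varepsilon=c+\av y,\qquad\alpha=\frac{3\varepsilon}{2+\varepsilon},\qquad
\beta=\alpha-\varepsilon=\frac{\alpha\lambda}3\geq0,
\]
\[
Z=(1-x^2)(1+\varepsilon+\beta x^2),\qquad
\xi=\frac{\alpha(1+\varepsilon)x-\beta x^3}{\varepsilon P}.
\]
These choices are modelled on the extreme Kerr--de Sitter horizon, which has $q=Z/P$ (compare \cite{GRS,BK}). Expanding, and using $\alpha(2+\varepsilon)=3\varepsilon$, one finds
\be\label{ids}
\varepsilon\xi'=\frac{\alpha Z}{P^2},\qquad
\varepsilon P(1\mp\xi)=(1\mp x)^2(\varepsilon\pm\beta x),\qquad
\Big(\frac{\alpha xZ}P-\frac{Z'}2\Big)'=\lambda P+2\varepsilon\xi' .
\ee
So $\xi$ increases from $-1$ to $1$. Since $\varepsilon\leq\alpha$ and $4\varepsilon\leq(1+\varepsilon)^2$,
\be\label{weight}
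\frac{1-\xi^2}{\xi'}\leq\frac{\varepsilon(1-x^2)^2}{\alpha Z}
\leq\frac{\varepsilon Z}{\alpha(1+\varepsilon)^2}\leq\frac Z{4\varepsilon}.
\ee

Take $\psi=Z/q$, and define $s$ and $\Theta$ by $\psi=Pe^s$ and $u^2=\psi e^\Theta$. We have $q(x)/(1+x)=\int_0^1q'(-1+t(1+x))\,dt$, and similarly at $x=1$. With \eqref{qcond} this shows that $s\in W^{1,1}$ and $s(\pm1)=0$. Also $(1-x^2)s'$ is bounded. Hence $s$ has finite energy, and so does $\Theta$, because $p^2/q\in L^1$.

From $p=\frac q2(\Theta'+\psi'/\psi)$ and $v=\frac q2(\Theta'+Z'/Z)$ we obtain
\[
\frac{\psi p^2}q-v\psi'=\frac Z4\big(\Theta'^2+s'^2\big)+s'\Big(\frac{\alpha xZ}P-\frac{Z'}2\Big)
+\frac{\alpha^2x^2Z}{P^2}-\frac{\alpha xZ'}P .
\]
After integration by parts, the last two terms have mean $\av{\alpha Z/P^2}=\varepsilon$. We integrate the term linear in $s'$ by parts using \eqref{ids}. Then \eqref{tested} becomes
\be\label{split}
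1+\alpha\geq\varepsilon+\varepsilon B+G+\av{\psi^2w^2/Z},
\ee
where
\[
B=\frac1{4\varepsilon}\av{Zs'^2}-2\av{s\xi'},\qquad
G=c\av\psi+\av{y\psi}+\tfrac14\av{Z\Theta'^2}-\lambda\av{Ps}.
\]

To bound $G$, put $I=\frac14\av{(1-x^2)\Theta'^2}$ and $t=\av{Ps}/\av P$. Jensen's inequality gives $\av\psi\geq\av Pe^t$. Since $y$ is a multiple of $\psi e^\Theta$, two applications of the Cauchy--Schwarz inequality, followed by \eqref{onofri}, give
\[
\av\psi\av y\leq\av{y\psi}\sqrt{\av{e^\Theta}\av{e^{-\Theta}}}\leq\av{y\psi}e^I .
\]
Because $c\geq0$, it follows that
\[
c\av\psi+\av{y\psi}\geq\av P\big(ce^t+\av ye^{t-I}\big)\geq\lambda\av P(1+t)-\av P\av yI .
\]
Moreover $\frac14\av{Z\Theta'^2}\geq(1+\varepsilon)I$, and $\av P\av y\leq1+\alpha/3\leq1+\varepsilon$. Hence $G\geq\lambda\av P=\lambda+\beta$.

For the last term of \eqref{split}, apply \eqref{onofri} to $-2s$ in the variable $\xi$. By \eqref{weight} this gives $\av{e^{-2s}\xi'}\leq e^B$. Therefore
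\[
\av{\psi^2w^2/Z}\geq\frac{\av w^2}{\av{Z/\psi^2}}
=\frac{\alpha\av w^2}{\varepsilon\av{e^{-2s}\xi'}}\geq\frac\alpha\varepsilon\av w^2e^{-B}.
\]
Since $1+\alpha-\varepsilon-\lambda-\beta=\varepsilon$, inequality \eqref{split} yields
\[
\av w^2\leq\frac{\varepsilon^2}\alpha(1-B)e^B\leq\frac{\varepsilon^2}\alpha=\frac{\varepsilon(2+\varepsilon)}3 .
\]
This is \eqref{keyB}. \qed

\end{document}
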